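\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Linear escape of random walks in Hofer's metric}
\author{Claude}
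\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a product of $n$ independent, identically distributed Hamiltonian diffeomorphisms. For centered Gaussian steps that commute with each other, A.~Dawid proved that the expected Hofer norm of the product is $O(\sqrt n)$, and asked whether this bound survives without commutativity.

We show that it does not. On every closed surface, the symmetric step distributions whose random walk escapes at a positive linear speed form an open and dense set in the Wasserstein metric. On the round sphere and on the square torus we find such distributions among those generated by centered Gaussian Hamiltonians with independent Fourier coefficients. The proofs use the Floer theory of Lagrangian links, subsurface projections and an approximation theorem for Gaussian Hamiltonians.
\end{abstract}

\tableofcontents

\section{A survey of the results}

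\subsection{Definitions and background}

Let $(\Sigma,\omega)$ be a closed connected surface with an area form of total area $1$. Write $\varphi_H^t$ for the flow of a Hamiltonian $H:[0,1]\times\Sigma\to\R$, and $\Ham(\Sigma)$ for the group of time-one maps. The {\it Hofer norm} \cite{Hof}, \cite{LM} is
\[
\|\varphi\|=\inf\Big\{\int_0^1\osc H_t\,dt\ \Big|\ \varphi_H^1=\varphi\Big\},\qquad \osc=\max-\min .
\]
The metric $d(\varphi,\psi)=\|\varphi^{-1}\psi\|$ is bi-invariant and separable. Bi-invariance will be used in the form
\begin{equation}\label{eq-biinv}
d(\varphi_1\cdots\varphi_n,\psi_1\cdots\psi_n)\le\sum_{i=1}^n d(\varphi_i,\psi_i).
\end{equation}

Let $\cP$ be the set of Borel probability measures $\mu$ on $\Ham(\Sigma)$ with $\int\|\varphi\|\,d\mu<\infty$. The {\it Wasserstein distance} $W(\mu,\mu')$ is the infimum of $\E\,d(\varphi,\varphi')$ over all couplings of $\mu$ and $\mu'$. We denote by $\check\mu$ the image of $\mu$ under inversion, and by $\cP_{sym}$ the set of {\it symmetric} measures, those with $\check\mu=\mu$.

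\begin{defin}
The {\it random walk} with step distribution $\mu\in\cP$ is the sequence $\Phi_n=\varphi_1\cdots\varphi_n$, where the $\varphi_i$ are independent with law $\mu$. Put $a_n(\mu)=\E\|\Phi_n\|$. The {\it drift} of $\mu$ is
\[
\ell(\mu)=\lim_{n\to\infty}\frac{a_n(\mu)}{n}=\inf_{n\ge1}\frac{a_n(\mu)}{n}.
\]
\end{defin}

The limit exists by subadditivity, and Kingman's theorem gives $\|\Phi_n\|/n\to\ell(\mu)$ almost surely. It follows from (\ref{eq-biinv}) that
\begin{equation}\label{eq-lip}
|\ell(\mu)-\ell(\mu')|\le W(\mu,\mu').
\end{equation}

Now fix a Riemannian metric with area form $\omega$, and an orthonormal basis $\{e_i\}$ of the functions with zero mean that consists of Laplace eigenfunctions.

\begin{defin}
A {\it Gaussian Hamiltonian} is a random series
\[
H(t,x)=\sum_i Z_i(t)\,e_i(x),
\]
where the $Z_i$ are independent centered Gaussian processes on $[0,1]$ with smooth paths. We require that the series converge almost surely in $C^\infty$ and that $\E\int_0^1\osc H_t\,dt<\infty$. The law of $\varphi_H^1$ is denoted by $\mu_H\in\cP$.
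\end{defin}

Random walks with such steps were studied by A.~Dawid \cite{Daw}, following a suggestion of L.~Polterovich, as a probe of the large-scale curvature of Hofer's metric. (In \cite{Daw} the $Z_i$ are also subject to a decay condition as $i\to\infty$.) Dawid proved that $a_n(\mu_H)\le C\sqrt n$ if the steps commute. He also proved that $a_n(\mu_H)\ge c\sqrt n$ for sufficiently non-degenerate $H$, provided that the group has a non-trivial Hofer-Lipschitz homogeneous quasimorphism. The main question left open in \cite[Section 1.1]{Daw} is whether the upper bound $C\sqrt n$ holds when the walk is not confined to an abelian subgroup. That paper gives numerical evidence against the bound on the two-torus.

\subsection{The theorems}

\begin{thm}\label{thm-exist}
For every closed surface $\Sigma$ there is a finitely supported symmetric measure $\nu$ on $\Ham(\Sigma)$ with $\ell(\nu)>0$.
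\end{thm}

This behaviour is in fact typical.

\begin{thm}\label{thm-generic}
For every closed surface $\Sigma$ the set $\{\mu\in\cP_{sym}\mid \ell(\mu)>0\}$ is open and dense in $(\cP_{sym},W)$.
\end{thm}

The measures that we construct for these two theorems are far from Gaussian. To state the result for Gaussian Hamiltonians, let $(\Sigma,V)$ be one of the following pairs, in which $V$ is an eigenspace of the Laplacian:

\begin{itemize}
\item the round sphere $S^2$ and the spherical harmonics of degree two;
\item the square torus $\T^2=\R^2/\Z^2$ and the span of $\cos2\pi x$, $\sin2\pi x$, $\cos2\pi y$, $\sin2\pi y$.
\end{itemize}

\begin{thm}\label{thm-gauss}
For almost every choice of the part of the basis $\{e_i\}$ that spans $V$, the following holds. Given a Gaussian Hamiltonian $H$ and $\delta>0$, there is a Gaussian Hamiltonian $H'$ such that
\[
W(\mu_H,\mu_{H'})<\delta\qquad\hbox{and}\qquad\ell(\mu_{H'})>0 .
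\]
It differs from a time reparametrization of $H$ only in the modes that lie in $V$. If $\mu_H$ is symmetric, then $\mu_{H'}$ can be taken symmetric.
\end{thm}

Thus the answer to Dawid's question is negative, and the expected norm can grow at the largest possible rate. Taking $H=0$ we get symmetric examples with five modes on $S^2$ and four modes on $\T^2$. Starting from an $H$ in which all modes are active we get examples in which all modes are active. Only finitely many modes are modified, so the decay condition of \cite{Daw} is preserved. If the processes attached to $V$ are identically distributed, then $\mu_H$ does not depend on the basis of $V$, and the genericity of this basis is no restriction.

Theorems~\ref{thm-exist} and \ref{thm-generic} are proved in Section~\ref{sec-drift}, and Theorem~\ref{thm-gauss} in Section~\ref{sec-gauss}.

\begin{rem}
1) The closest earlier work is the recent paper \cite{PS} of L.~Polterovich and E.~Shelukhin. They embed the free group $F_2$, with its conjugation-invariant word norm, into $\Ham(S^2)$ by a bi-Lipschitz homomorphism. This norm grows linearly on random words \cite{GK}, so for $\Sigma=S^2$ Theorem~\ref{thm-exist} can also be deduced from their result. Our Floer-theoretic input, Lemma~\ref{lem-strip}, is their Strip Lemma, with their proof, applied to other links from \cite{CHMSS}. They work with four points on the sphere. Section~\ref{sec-mcg} provides the group theory needed in arbitrary genus.

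\smallskip\noindent
2) Symmetry is essential for the meaning of the results. A non-symmetric walk can escape linearly along a single one-parameter subgroup. For a symmetric walk, every Hofer-Lipschitz homogeneous quasimorphism is almost surely $o(n)$ on $\Phi_n$, so no such quasimorphism detects the drift.

\smallskip\noindent
3) We do not prove that {\it every} non-degenerate step distribution has positive drift. In particular, we make no claim about the particular distributions simulated in \cite{Daw}. The methods are two-dimensional.
\end{rem}

\section{A quasi-homomorphism from a mapping class group to a free product}\label{sec-mcg}

Throughout the paper $q=6^4$, the genus of $\Sigma$ is $h$, and $k$ is a fixed even integer with $k>2(2h+2q+7)$. Let $P\subset\Sigma$ be a set of $k$ marked points. Let $\Mod$ be the mapping class group of $(\Sigma,P)$, whose elements may permute $P$.

In this section we construct a function on $\Mod$ that is small on short products of half twists and large on most long words in suitable elements.

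\subsection{The cancellation norm}

Let $\Gamma=\langle t_0,\dots,t_q\mid t_j^2=1\rangle$. A {\it matching} of a word in the letters $t_j$ is a set of disjoint pairs of positions such that paired positions carry equal letters and no two pairs interlace. Let $|w|$ be the least possible number of unpaired positions. This is the cancellation norm of \cite{BGKM}.

\begin{lem}\label{lem-cancel}
1) The number $|w|$ depends only on the element of $\Gamma$ represented by $w$, and defines a conjugation-invariant norm on $\Gamma$.

\noindent
2) If $j_1,\dots,j_n$ are independent and uniform in $\{1,\dots,q\}$, then
\[
\E\,|t_{j_1}\cdots t_{j_n}|\ge\frac n2\,(1-2^{-n}).
\]
\end{lem}

\begin{proof}
1) Inserting $t_jt_j$ does not increase $|w|$. Neither does deleting $t_jt_j$. Indeed, if both deleted letters have outside partners, pair these partners with each other. If exactly one has an outside partner, then one unpaired position disappears and one appears. The other cases are clear. Subadditivity and invariance under inversion are immediate. Pairing $u$ with $u^{-1}$ gives $|uwu^{-1}|\le|w|$, and hence equality.

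2) A non-interlacing system of pairs is determined by marking each position as a left end, a right end or unpaired. So there are at most $3^n$ such systems. A given system with at least $n/4$ pairs is a matching with probability at most $q^{-n/4}=6^{-n}$. Hence the norm is at most $n/2$ with probability at most $2^{-n}$.
\end{proof}

\subsection{A family of overlapping subsurfaces}

For $0\le j\le q$, a {\it subsurface of type $j$} is a subsurface
\[
Y=D\setminus{\rm int}\,(D'\cup D''),
\]
where $D\subset\Sigma$ is a closed disc with exactly $2h+2$ marked points outside it, and $D',D''\subset{\rm int}\,D$ are disjoint closed discs containing $j+2$ and $2q+3-j$ marked points. The boundaries of the discs avoid $P$. The type can be recovered from the numbers of marked points in the components of $\Sigma\setminus Y$. Let $\cY$ be the set of isotopy classes of subsurfaces of all these types. The group $\Mod$ acts on $\cY$ and preserves types.

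Distinct $Y,Y'\in\cY$ overlap, that is, $\partial Y'$ cannot be isotoped off $Y$. Otherwise $Y$ would lie either in $\Sigma\setminus Y'$ or in $Y'$. The first option is impossible because each of $Y,Y'$ contains more than $k/2$ marked points. The second forces $Y=Y'$, because both are essential three-holed spheres with the same number of marked points.

Therefore $\partial Y'$ has a non-empty projection $\pi_Y(Y')$ to the curve graph $\cC(Y)$. By \cite{MM2} and Behrstock's inequality \cite{Beh}, these projections satisfy the projection axioms of Bestvina, Bromberg and Fujiwara \cite[Section 5]{BBF}. We apply to them the following result.

\begin{prop}[{\cite[Theorem 4.1]{BBFS}}]\label{prop-bbfs}
There are $\theta>0$ and non-negative functions $d_Y$ on $(\cY\setminus\{Y\})^2$, $Y\in\cY$, with the following properties.
\begin{itemize}
\item[\rm(S0)] $d_Y(X,Z)$ differs from the diameter of $\pi_Y(X)\cup\pi_Y(Z)$ by at most $\theta$.
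\item[\rm(S1)] $d_Y$ is symmetric, satisfies the triangle inequality, and $d_Y(X,X)\le\theta$.
\item[\rm(S2)] If $d_Y(X,Z)>\theta$, then $d_Z(X,\cdot)=d_Z(Y,\cdot)$.
\item[\rm(S3)] For given $X,Z$ only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$.
\end{itemize}
\end{prop}

The functions $d_Y$ are constructed canonically from the projections, so they are $\Mod$-equivariant.

Fix $K\ge2\theta$ and put
\[
[X,Y]=\{U\in\cY\setminus\{X,Y\}\mid d_U(X,Y)>K\}.
\]
For distinct $U,U'\in[X,Y]$ write $U<U'$ if $d_U(X,U')>\theta$. The next two lemmas are versions of the properties of standard paths from \cite{BBFS}. We include the short proofs.

\begin{lem}\label{lem-order}
The relation $<$ is a total order on the finite set $[X,Y]$. It is reversed when $X$ and $Y$ are exchanged. If $U<U'$, then
\begin{equation}\label{eq-order}
d_{U'}(X,\cdot)=d_{U'}(U,\cdot),\qquad d_U(Y,\cdot)=d_U(U',\cdot).
\end{equation}
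\end{lem}

\begin{proof}
Let $U<U'$. The first equality in (\ref{eq-order}) is (S2). It gives $d_{U'}(X,U)\le\theta$, so the relation is antisymmetric. It also gives $d_{U'}(Y,U)>K$. This yields the reversal of the order and, by (S2), the second equality.

If $d_U(X,U')\le\theta$, then $d_U(Y,U')>\theta$. Hence $d_{U'}(X,U)=d_{U'}(X,Y)>\theta$, that is, $U'<U$. Finally, let $U<U'<U''$. Then $d_{U'}(U,U'')=d_{U'}(X,U'')>\theta$, and (S2) gives $d_U(X,U'')=d_U(X,U')>\theta$.
\end{proof}

Let $w(X,Y)\in\Gamma$ be the word obtained by going through $[X,Y]$ in increasing order and writing $t_j$ for each element of type $j$. Then $w(X,X)=1$, $w(Y,X)=w(X,Y)^{-1}$, and $w(gX,gY)=w(X,Y)$ for $g\in\Mod$.

\begin{lem}\label{lem-tripod}
$|w(X,Y)\,w(Y,Z)\,w(Z,X)|\le9$ for all $X,Y,Z\in\cY$.
\end{lem}

\begin{proof}
We may assume that $X,Y,Z$ are distinct. Set
\[
I_X=\{U\in[X,Y]\cap[X,Z]\mid d_U(Y,Z)\le\theta\},
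\]
and define $I_Y$, $I_Z$ in the same way. These three sets are disjoint.

Suppose that $U'\in[X,Y]\setminus\{Z\}$ and $d_{U'}(X,Z)>\theta$. We claim that every $U<U'$ belongs to $I_X$. By (\ref{eq-order}), $d_{U'}(U,Z)>\theta$. Hence $U\ne Z$ and
\[
d_U(Z,\cdot)=d_U(U',\cdot)=d_U(Y,\cdot).
\]
Evaluating at $X$ and at $Y$ proves the claim.

In particular $I_X$ is an initial segment of $[X,Y]$. Likewise $I_Y$ is a final segment. Consider an element $U'\ne Z$ of the remaining middle segment. It satisfies $d_{U'}(X,Z)>\theta$ or $d_{U'}(Y,Z)>\theta$, so by the claim it is the first or the last element of that segment. Thus the middle segment has at most three elements.

The orders that $I_X$ inherits from $[X,Y]$ and $[X,Z]$ agree, since the definition of $<$ involves only $X$. So after deleting at most nine letters the word in question takes the form $u_Xu_Y^{-1}\cdot u_Yu_Z^{-1}\cdot u_Zu_X^{-1}$.
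\end{proof}

\subsection{The map $\Theta$}

Fix $X\in\cY$ of type $0$ and define $\Theta:\Mod\to\Gamma$ by $\Theta(g)=w(X,gX)$. We have $\Theta(g^{-1})=\Theta(g)^{-1}$, and Lemma~\ref{lem-tripod} gives
\begin{equation}\label{eq-quasi}
|\Theta(g)\,\Theta(g')\,\Theta(gg')^{-1}|\le9 .
\end{equation}

\begin{prop}\label{prop-upper}
Let $g=u\,\sigma_1^{\pm1}\cdots\sigma_r^{\pm1}\,u'$, where the $\sigma_i$ are half twists and $u,u'$ fix $X$. Then $|\Theta(g)|\le27r$.
\end{prop}

\begin{proof}
The factors $u,u'$ do not affect $\Theta$. All half twists are conjugate, and some of them are supported outside $X$, so that $\Theta$ is trivial on them. By (\ref{eq-quasi}) we get $|\Theta(\sigma_i^{\pm1})|\le18$. Now apply (\ref{eq-quasi}) to the product.
\end{proof}

The next proposition specifies the constant $K$. By a {\it pair of type $j$} we mean $(Z,f)$, where $Z\in\cY$ has type $j$ and $f\in\Mod$ is supported in $Z$ and pseudo-Anosov on $Z$.

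\begin{prop}\label{prop-lower}
Let $(Z_a,f_a)$ be finitely many pairs, of types $j(a)\in\{1,\dots,q\}$. There are $K\ge2\theta$ and $N\ge1$ such that every product $g=f_{a_1}^{\pm N}\cdots f_{a_n}^{\pm N}$ satisfies
\[
|\Theta(g)|\ \ge\ |t_{j(a_1)}\cdots t_{j(a_n)}|-9\,\#\{i\mid j(a_i)=j(a_{i+1})\}.
\]
\end{prop}

\begin{proof}
Let $\cY_0$ consist of $X$ and all the $Z_a$. By (S3) we can choose $K$ so that $[Z,Z']=\emptyset$ for all $Z,Z'\in\cY_0$. Each $f_a$ acts loxodromically on $\cC(Z_a)$ \cite{MM1}. So by (S0) we can choose $N$ with
\[
d_{Z_a}(Z,f_a^{\pm N}Z')>K\qquad\hbox{for all $a$ and all }Z,Z'\in\cY_0\setminus\{Z_a\}.
\]
Cut the product at the places where $j(a_i)=j(a_{i+1})$. In view of (\ref{eq-quasi}), it suffices to show that $\Theta(g)=t_{j(a_1)}\cdots t_{j(a_n)}$ when consecutive types are distinct.

Let $g_i$ be the product of the first $i$ factors. Put $U_0=X$, $U_{n+1}=gX$, and $U_i=g_{i-1}Z_{a_i}=g_iZ_{a_i}$ for $1\le i\le n$. Our choices give
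\[
[U_i,U_{i+1}]=\emptyset\quad(0\le i\le n),\qquad d_{U_i}(U_{i-1},U_{i+1})>K\quad(1\le i\le n).
\]
We claim that for $i<l$ one has $U_i\ne U_l$ and $d_{U_l}(U_i,\cdot)=d_{U_l}(U_{l-1},\cdot)$. This is clear for $l=i+1$. If it holds for $l\le n$, then $d_{U_l}(U_i,U_{l+1})>K$, and (S1), (S2) give it for $l+1$. The same argument applies to the reversed sequence.

Hence $d_{U_l}(U_i,U_{i'})>K$ whenever $i<l<i'$. It follows that $U_1<\dots<U_n$ are elements of $[X,gX]$. Any other element $U$ of $[X,gX]$ lies between $U_i$ and $U_{i+1}$ for some $0\le i\le n$, where $U_0$ and $U_{n+1}$ are regarded as the two ends. Then (\ref{eq-order}) gives $d_U(U_i,U_{i+1})=d_U(X,gX)>K$. This contradicts $[U_i,U_{i+1}]=\emptyset$.
\end{proof}

\section{Lagrangian links and an estimate on the Hofer norm}\label{sec-floer}

\subsection{The link and its Floer complex}

Choose $h$ disjoint closed annuli in $\Sigma$ whose complement is connected and planar. In this complement choose $k-2h$ disjoint closed discs. The boundaries of the annuli and of the discs form a link $L$ with $k$ components. Arrange that each disc has area $\lambda$, each annulus has area $\lambda-2\eta$, and the remaining region has area $\lambda-2\eta(k-1)$. Here $\eta>0$ is small and $\lambda$ is determined by the total area.

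The closure of every complementary region of $L$ is planar. If the region has area $A$ and $b$ boundary components, then $A+2\eta(b-1)=\lambda$. So $L$ is $\eta$-monotone in the sense of \cite{CHMSS}.

From now on $P$ consists of one point on each component of $L$, and $X$ is chosen with $\partial X\cap L=\emptyset$.

Let $\Delta\subset\Sym^k(\Sigma)$ be the diagonal divisor. Let $T\subset\Sym^k(\Sigma)\setminus\Delta$ be the torus of configurations with one point on each component of $L$. A {\it chord} of a Hamiltonian $H$ on $\Sigma$ is a path of configurations $t\mapsto\varphi_H^t(p)$, $0\le t\le1$, with both ends on $T$. We call $H$ {\it transverse} if $\varphi_H^1(L)$ is transverse to $L$.

For a monotone link on any closed surface, Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite[Section 6]{CHMSS} associate to a transverse $H$ a complex $CF(H)$ over a Novikov field. It is generated by capped chords $\hat x$ and filtered by an action $\cA_H$ which contains the term $-\eta\,\hat x\cdot\Delta$. We use the sign conventions of \cite[Section 2]{PS}.

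In this construction the almost complex structures are standard near $\Delta$. The function $\sum_iH_t(p_i)$ on $\Sym^k(\Sigma)$ is made constant near $\Delta$, without changing the chords, by taking its convex combination with $k\int_\Sigma H_t\,\omega$. For transverse $H,H'$ and $\delta>0$ the auxiliary data can be chosen so that the following holds.

\begin{itemize}
\item[(F1)] The homology of $CF(H)$ is non-zero. Every non-zero class has a finite {\it level}: the infimum, over the cycles representing it, of the largest action of a generator in the cycle.
\item[(F2)] There are continuation maps between $CF(H)$ and $CF(H')$ in both directions, inverse to each other on homology. They count strips $u:\R\times[0,1]\to\Sym^k(\Sigma)$ with boundary on $T$. These strips are holomorphic near $u^{-1}(\Delta)$, so $u\cdot\Delta\ge0$.
\item[(F3)] A strip from $\hat x$ to $\hat x'$ counted by the map $CF(H)\to CF(H')$ satisfies
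\[
\cA_{H'}(\hat x')\le\cA_H(\hat x)+k\int_0^1\max(H'_t-H_t)\,dt-\eta\,u\cdot\Delta+\delta ,
\]
and likewise with $H$ and $H'$ exchanged.
\end{itemize}

Properties (F1) and (F2) are the ones used in \cite{CHMSS} to define link spectral invariants. Property (F3) is the energy estimate from the proof of their Hofer-Lipschitz property, with the diagonal term retained, as in \cite[Section 2.3]{PS}. Namely, if $G^s$ is the linear homotopy between the two cut-off Hamiltonians, then
\[
\cA_{H'}(\hat x')-\cA_H(\hat x)=-E(u)+\iint(\partial_sG^s_t)(u)\,ds\,dt-\eta\,u\cdot\Delta ,
\]
where $E(u)\ge0$ is the energy. The error $\delta$ accounts for regularizing perturbations.

\subsection{The estimate}

\begin{lem}[cf. the Strip Lemma of \cite{PS}]\label{lem-strip}
Some strip counted by the map $CF(H)\to CF(H')$ satisfies
\[
\eta\,u\cdot\Delta\le k\int_0^1\osc(H'_t-H_t)\,dt+3\delta .
\]
\end{lem}

\begin{proof}
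Take a non-zero class for $H$, of level $c$. Let $c'$ be the level of its image. Applying (F3) to the reverse map gives
\[
c\le c'+k\int_0^1\max(H_t-H'_t)\,dt+\delta .
\]
Represent the class by a cycle whose generators have action at most $c+\delta$. The image of this cycle contains a generator $\hat x'$ of action at least $c'$. So there is a counted strip $u$ from a generator of the cycle to $\hat x'$. By (F3),
\[
c'\le c+k\int_0^1\max(H'_t-H_t)\,dt-\eta\,u\cdot\Delta+2\delta .
\]
Add the two inequalities.
\end{proof}

\begin{prop}\label{prop-hofer}
Let $\varphi\in\Ham(\Sigma)$ fix $L$ pointwise, and let $[\varphi]\in\Mod$ be its mapping class. Then, for any choice of $K\ge2\theta$,
\[
\|\varphi\|\ge\frac{\eta}{27k}\,|\Theta([\varphi])| .
\]
\end{prop}

\begin{proof}
Let $F$ generate $\varphi$. The loops $t\mapsto\varphi_F^t(p)$, $p\in T$, form a compact connected family in $\Sym^k(\Sigma)\setminus\Delta$. Let $\beta$ be the member of this family based at $P$.

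Take transverse Hamiltonians $H$ and $H'$ that are $C^\infty$-close to $0$ and to $F$. Consider homotopies in the complement of $\Delta$ with end points on $T$. Every chord of $H$ is homotopic in this sense to a constant path, and every chord of $H'$ is homotopic to $\beta$.

Let $u$ be the strip from Lemma~\ref{lem-strip} and put $r=u\cdot\Delta$. The set $u^{-1}(\Delta)$ is finite, because $u$ is holomorphic near it while the boundary and the ends of $u$ avoid $\Delta$. After a small perturbation, holomorphic near this set, $u$ meets $\Delta$ transversally and positively in $r$ smooth points. Hence there is $\gamma\in\pi_1(T,P)$ such that the braid $\beta\gamma$ is a product of $r$ conjugates of a meridian of $\Delta$ or of its inverse.

Apply the point-pushing map from the braid group to $\Mod$ \cite{FM}. Up to the choice of conventions for inverses, it takes $\beta$ to $[\varphi]$ and a meridian to a half twist. It takes $\gamma$ to a class supported near $L$, and this class fixes $X$. So Proposition~\ref{prop-upper} gives $|\Theta([\varphi])|\le27r$. Now use the bound on $r$, let $\delta$ and the perturbations tend to zero, and take the infimum over $F$.
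\end{proof}

\section{Proofs of Theorems~\ref{thm-exist} and \ref{thm-generic}}\label{sec-drift}

\subsection{A symmetric walk with positive drift}

\begin{proof}[\bf Proof of Theorem~\ref{thm-exist}]
For $j=1,\dots,q$ choose a subsurface $Z_j$ of type $j$ and two curves $\alpha_j,\beta_j$ that fill it. We choose them so that $\partial Z_j$, $\alpha_j$ and $\beta_j$ avoid the discs and annuli defining $L$.

Each of $\alpha_j,\beta_j$ bounds a disc in $\Sigma$. The Dehn twist about such a curve is represented by a Hamiltonian diffeomorphism supported in a thin annulus around it. Indeed, in symplectic polar coordinates on a slightly larger disc, take a radial Hamiltonian that makes a full turn inside the annulus and is constant outside it.

Let $f_j\in\Ham(\Sigma)$ be the resulting representative of $T_{\alpha_j}T_{\beta_j}^{-1}$. It fixes $L$ pointwise. By Thurston's construction \cite{FM}, $(Z_j,[f_j])$ is a pair of type $j$.

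Choose $K$ and $N$ by Proposition~\ref{prop-lower}. Let $\nu$ be the law of $f_j^{\pm N}$, where $j$ and the sign are uniform and independent. This measure is symmetric. The types of the steps are independent and uniform, so the expected number of equal consecutive types among $n$ steps is at most $n/q$. Propositions~\ref{prop-hofer} and \ref{prop-lower} and Lemma~\ref{lem-cancel} give
\[
a_n(\nu)\ge\frac{\eta}{27k}\Big(\frac n2(1-2^{-n})-\frac{9n}{q}\Big).
\]
Hence $\ell(\nu)>0$.
\end{proof}

We will need an equivariant version. Let $\iota$ be the antipodal map if $\Sigma=S^2$, and the translation by $(\frac12,\frac12)$ if $\Sigma=\T^2$. Conjugation by $\iota$ preserves $\Ham(\Sigma)$ and the Hofer norm.

\begin{prop}\label{prop-equiv}
On $S^2$ and $\T^2$ the measure $\nu$ in Theorem~\ref{thm-exist} can be chosen invariant under conjugation by $\iota$.
\end{prop}

\begin{proof}
Choose $L$ to be $\iota$-invariant. To do so, lift $(k-2h)/2$ discs from $\Sigma/\iota$. On the torus also lift an annulus whose preimage is connected.

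The set $\iota(P)$ can be slid back to $P$ along $L$. Therefore $(\iota Z_j,[\iota f_j\iota])$ is again a pair of type $j$, and $\iota f_j\iota$ fixes $L$ pointwise. Apply Proposition~\ref{prop-lower} to all $2q$ pairs. Let $\nu$ be the law of a uniformly chosen entry of the list $f_j^{\pm N}$, $\iota f_j^{\pm N}\iota$. The types are still independent and uniform, so the preceding estimate is unchanged.
\end{proof}

\subsection{Rare insertions of long words}

Fix $\nu$ as in Theorem~\ref{thm-exist}. For $0<\varepsilon<1$ and $m\ge1$ consider the finitely supported symmetric measure
\begin{equation}\label{eq-kappa}
\kappa_m=\Big(1-\frac\varepsilon m\Big)\delta_{Id}+\frac\varepsilon m\,\nu^{*m}.
\end{equation}

\begin{lem}\label{lem-insert}
Let $\mu\in\cP$. Then $W(\kappa_m*\mu*\kappa_m,\mu)\le2\varepsilon a_1(\nu)$. If $\ell(\mu)=0$, then $\ell(\kappa_m*\mu*\kappa_m)>0$ for all sufficiently large $m$.
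\end{lem}

\begin{proof}
The first claim follows from $a_1(\kappa_m)\le\varepsilon a_1(\nu)$.

A product $\Phi$ of $n$ steps of the new walk consists of $n$ steps with law $\mu$ and $2n$ slots. Independently of everything else, each slot is filled with probability $\varepsilon/m$ by $m$ steps with law $\nu$. Let $J$ be the number of filled slots, so that $\E J=2n\varepsilon/m$. Let $\Psi$ be obtained from $\Phi$ by deleting all the $\mu$-steps. Given $J$, it is a $\nu$-walk of length $mJ$. Therefore
\[
\E\|\Psi\|\ge\ell(\nu)\,m\,\E J=2\varepsilon\,\ell(\nu)\,n .
\]

Let $n$ be a multiple of an integer $b$. Group the $\mu$-steps into $n/b$ blocks of $b$ consecutive steps. Call a block {\it broken} if a filled slot lies between two of its steps. There are at most $J$ broken blocks.

Delete each unbroken block as a whole, and each broken block step by step. By (\ref{eq-biinv}) and independence, these deletions cost on average at most $a_b(\mu)$ and $b\,a_1(\mu)$ per block, respectively. Hence
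\[
\E\,d(\Phi,\Psi)\le\frac nb\,a_b(\mu)+\frac{2n\varepsilon}{m}\,b\,a_1(\mu).
\]
Dividing by $n$ and letting $n\to\infty$, we obtain
\[
\ell(\kappa_m*\mu*\kappa_m)\ge2\varepsilon\,\ell(\nu)-\frac{a_b(\mu)}b-\frac{2\varepsilon\,b\,a_1(\mu)}m .
\]
If $\ell(\mu)=0$, choose $b$ with $a_b(\mu)/b<\varepsilon\ell(\nu)$. The right-hand side is then positive for all large $m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-generic}]
Openness follows from (\ref{eq-lip}). If $\mu$ is symmetric, so is $\kappa_m*\mu*\kappa_m$. Density now follows from Lemma~\ref{lem-insert}, because $\varepsilon$ is arbitrary.
\end{proof}

\section{Gaussian Hamiltonians and the proof of Theorem~\ref{thm-gauss}}\label{sec-gauss}

In this section $(\Sigma,V)$ is as in Theorem~\ref{thm-gauss}. We will approximate the measures $\kappa_m$ by Gaussian ones. As in control theory (see e.g. \cite{Liu}), Lie brackets are produced by rapidly alternating flows. The additional difficulty here is that the controls are random, and the sign of each mode is independent of the other modes. We deal with this first.

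\subsection{The Lie algebra generated by $V$}

Let $\g$ be the Poisson algebra of polynomials with zero mean on $S^2$, or of trigonometric polynomials with zero mean on $\T^2$. Put $\alpha F=-F\circ\iota$ on $S^2$ and $\alpha F=F\circ\iota$ on $\T^2$. Then $\alpha$ is an automorphism of $\g$ that equals $-1$ on $V$, and $\varphi_{\alpha F}^t=\iota\varphi_F^t\iota$. Write $F^\pm=\frac12(F\pm\alpha F)$.

\begin{lem}\label{lem-simple}
1) The Lie algebra $\g$ is simple and is generated by $V$.

\noindent
2) For almost every orthonormal basis $v_1,\dots,v_M$ of $V$, a sign change $v_i\mapsto s_iv_i$, $s_i=\pm1$, extends to an automorphism of $\g$ only if all the $s_i$ are equal.
\end{lem}

\begin{proof}
{\it The sphere.} We have $\g=\bigoplus_{l\ge1}\cH_l$, where the spaces $\cH_l$ of spherical harmonics are pairwise non-isomorphic irreducible modules over $\cH_1\cong\mathfrak{so}(3)$, and $V=\cH_2$. The bracket $\{z^2,(x+iy)^l\}$ is a non-zero multiple of $z(x+iy)^l\in\cH_{l+1}\otimes\C$. So the submodule $\{V,\cH_l\}$ contains $\cH_{l+1}$. The operators $\{F,\cdot\}$ are skew-symmetric in $L^2$, so $\{V,\cH_{l+1}\}$ contains $\cH_l$. Every ideal is a sum of some of the $\cH_l$, and part 1 follows.

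The same computation shows that the normalizer of $V$ is $\cH_1$. Let an automorphism $\sigma$ restrict to a sign change on $V$. Then it preserves $\cH_1$ and acts on it as a rotation $R\in SO(3)$. By Schur's lemma, $\sigma|_V=\pm R|_V$. If $\sigma|_V\ne\pm1$, then $R$ is a half-turn, and its eigenspaces in $V$ have dimensions $2$ and $3$. The planes that occur in this way form a $2$-dimensional family in the $6$-dimensional Grassmannian of planes in $V$. For almost every basis no coordinate plane belongs to this family.

\smallskip
{\it The torus.} The algebra $\g\otimes\C$ has a basis of characters $E_a$, $a\in\Z^2\setminus0$. Up to a constant factor, $\{E_a,E_b\}=\det(a,b)E_{a+b}$. This formula shows that $V$ generates $\g$.

In a non-zero ideal of $\g\otimes\C$ take a non-zero element with the fewest terms. Suppose that it involves $E_a$ and $E_{a'}$ with $a\ne a'$. Choose $b$ with $\det(a,b)$, $\det(a',b)$ and $\det(a+b,a'+b)$ all non-zero. Bracketing with $E_b$ and then with $E_{a+b}$ gives a non-zero element with fewer terms, which is impossible. So the ideal contains some $E_a$, and then it contains all of them. This proves part 1.

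Write $V=V_x\oplus V_y$ according to the variable on which a function depends. For $F,F'\in V_x$ and $G,G'\in V_y$, the functions $F+G$ and $F'+G'$ commute exactly when $F\otimes G'=F'\otimes G$. Hence $V_x$ and $V_y$ are the only abelian planes in $V$.

Let $R$ be the reflection equal to $1$ on $V_x$ and to $-1$ on $V_y$. An automorphism preserving $V$ conjugates $R$ to $\pm R$. For almost every basis all matrix entries of $R$ are non-zero. Then $s_is_j$ does not depend on $(i,j)$, and so it equals $1$.
\end{proof}

Fix a basis as in part 2.

\begin{lem}\label{lem-even}
Let $F\in\g$ and $d\ge1$. Then $F^+$ and $F^-$ are linear combinations of Lie monomials in $v_1,\dots,v_M$ that have even degree in each of $v_2,\dots,v_M$ and degree at least $d$ in $v_1$. The degree in $v_1$ is even for $F^+$ and odd for $F^-$.
\end{lem}

\begin{proof}
Let $\f$ be the free Lie algebra on $x_1,\dots,x_M$, and let $S$ be the set of sign vectors $s$ with $s_1=1$. For $s\in S$ define a surjection $\rho_s:\f\to\g$ by $\rho_s(x_i)=s_iv_i$.

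Since $\g$ is simple, the kernels of the $\rho_s$ are maximal ideals. They are distinct by part 2 of Lemma~\ref{lem-simple}. So each $\rho_s$ maps every other kernel onto $\g$. As $\g$ is perfect, $\rho_s$ also maps the iterated bracket of all the other kernels onto $\g$. This iterated bracket lies in their intersection. Therefore $\rho=(\rho_s):\f\to\g^S$ is surjective.

Let $\f_d$ be the ideal spanned by the monomials of degree at least $d$ in $x_1$. The operator $\{v_1,\cdot\}$ on $\g$ is non-zero and skew-symmetric, so it is not nilpotent. Thus $\rho(\f_d)$ is an ideal of $\g^S$ with a non-zero projection to every factor. Hence it equals $\g^S$.

Choose $Q\in\f_d$ with $\rho_s(Q)=F$ for all $s\in S$. Averaging over $s$ removes the monomials of odd degree in one of $x_2,\dots,x_M$. On the image of each remaining monomial, $\alpha$ acts by the parity of its degree in $x_1$. The lemma follows.
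\end{proof}

\subsection{Gaussian words}

Fix independent standard Gaussian variables $\xi_{i,l}$, where $1\le i\le M$ and $l\ge0$. Let $\Xi_i$ be the linear span of the $\xi_{i,l}$ with a given $i$. A {\it Gaussian word} is a random diffeomorphism
\[
\varphi_{v_{i_n}}^{\zeta_n}\cdots\varphi_{v_{i_1}}^{\zeta_1},\qquad\zeta_l\in\Xi_{i_l}.
\]
It is the time-one map of $\sum_l\chi_l(t)\,\zeta_l\,v_{i_l}$, where the $\chi_l$ are bump functions of integral one with consecutive disjoint supports. This is a Gaussian Hamiltonian, because the spaces $\Xi_i$ are independent.

Gaussian words form a group. Let $\cW$ be its closure among random diffeomorphisms for the distance $\E\,d(\cdot,\cdot)$. By (\ref{eq-biinv}), $\cW$ is also a group.

Call a random smooth function $F$ on $\Sigma$ {\it admissible} if $\varphi_F^t\in\cW$ for all $t\in\R$. Call it {\it polynomial} if it is a linear combination of finitely many elements of $\g$ whose coefficients are polynomials in the $\xi_{i,l}$. We will use the standard inequality
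\begin{equation}\label{eq-osc}
d(\varphi_H^s,\varphi_{H'}^s)\le\int_0^s\osc(H_t-H'_t)\,dt .
\end{equation}
It shows that admissibility passes to limits with respect to $\E\osc$.

\begin{lem}\label{lem-lie}
The admissible polynomial functions form a real Lie algebra.
\end{lem}

\begin{proof}
Closure under real multiples is clear. Let $F,G$ be admissible and polynomial, and let $s>0$. The path $\varphi_F^t\varphi_G^t$ is generated by $F+G\circ\varphi_F^{-t}$. So (\ref{eq-osc}) gives
\[
d(\varphi_F^s\varphi_G^s,\varphi_{F+G}^s)\le s^2\osc\{F,G\}.
\]

Next, write $G\circ\varphi_F^{-s}-G=sB+R$, where $B=\pm\{F,G\}$ and $\osc R\le s^2\osc\{F,B\}$. The path $t\mapsto\varphi_G^{-t}\varphi_F^s\varphi_G^t\varphi_F^{-s}$ is generated by $(sB+R)\circ\varphi_G^t$. Comparing this Hamiltonian with $sB$ on $[0,s]$, we get
\[
d(\varphi_G^{-s}\varphi_F^s\varphi_G^s\varphi_F^{-s},\varphi_B^{s^2})\le s^3\big(\osc\{G,B\}+\osc\{F,B\}\big).
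\]

The oscillations in both estimates have finite expectation, because the functions are polynomial. Take $s=1/n$ in the first estimate and $s=n^{-1/2}$ in the second. Pass to $n$-th powers using (\ref{eq-biinv}), and let $n\to\infty$. This shows that $\varphi_{F+G}^1$ and $\varphi_B^1$ lie in $\cW$. Rescaling $F$ and $G$ gives all other times.
\end{proof}

\begin{prop}\label{prop-dense}
Let $\kappa$ be a finitely supported probability measure on $\Ham(\Sigma)$ that is invariant under conjugation by $\iota$. Then $\kappa$ is a $W$-limit of laws of Gaussian words.
\end{prop}

\begin{proof}
Write $\xi=\xi_{1,0}$. The functions $\zeta v_i$ with $\zeta\in\Xi_i$ are admissible. Let $Q$ be a Lie monomial of multidegree $(n_1,\dots,n_M)$ in the $v_i$, with $n_2,\dots,n_M$ even. Let $0\le j\le n_1$ have the same parity as $n_1$. By Lemma~\ref{lem-lie} the functions
\[
\xi^j\Big(\frac1n\sum_{l=1}^n\xi_{1,l}^{\,n_1-j}\,\xi_{2,l}^{\,n_2}\cdots\xi_{M,l}^{\,n_M}\Big)Q
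\]
are admissible. All exponents inside the parentheses are even. So, by the law of large numbers, the average converges in $L^2$ to a positive constant. Hence $\xi^jQ$ is admissible.

Combine this with Lemmas~\ref{lem-even} and \ref{lem-lie}. For every $F\in\g$ and every polynomial $u$, with even and odd parts $u_{ev}$ and $u_{odd}$, we find that
\[
u_{ev}(\xi)\,F^++u_{odd}(\xi)\,F^-
\]
is admissible. Polynomials are dense in $L^2$ of the Gaussian measure, so the same is true for every $u$ in that space.

Take $u$ to be twice the indicator function of a Borel set $A\subset(0,\infty)$. The resulting function equals $F$ if $\xi\in A$, equals $\alpha F$ if $-\xi\in A$, and vanishes otherwise. For $\psi\in\Ham(\Sigma)$ put
\[
\psi_A=\begin{cases}\psi,&\xi\in A,\\ \iota\psi\iota,&-\xi\in A,\\ Id,&\hbox{otherwise.}\end{cases}
\]
We have shown that $\psi_A\in\cW$ when $\psi=\varphi_F^1$ with $F\in\g$.

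The map $\psi\mapsto\psi_A$ is a $1$-Lipschitz homomorphism. The maps $\varphi_F^1$, $F\in\g$, generate a Hofer-dense subgroup. Indeed, any Hamiltonian with zero mean is a uniform limit of $\g$-valued step functions of time, and (\ref{eq-osc}) applies. Hence $\psi_A\in\cW$ for all $\psi\in\Ham(\Sigma)$.

Finally, write $\kappa=\sum_{l=1}^np_l\,\delta_{\psi^{(l)}}$. Partition $(0,\infty)$ into sets $A_l$ such that $|\xi|\in A_l$ with probability $p_l$. The product $\psi^{(1)}_{A_1}\cdots\psi^{(n)}_{A_n}$ belongs to $\cW$. Its law is the average of $\kappa$ and of the $\iota$-conjugate of $\kappa$, and so equals $\kappa$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-gauss}]
Choose the basis of $V$ as in Lemma~\ref{lem-simple} and write $\mu=\mu_H$. If $\ell(\mu)>0$, take $H'=H$. So assume that $\ell(\mu)=0$.

Use the measure $\nu$ from Proposition~\ref{prop-equiv} in (\ref{eq-kappa}), with $2\varepsilon a_1(\nu)<\delta/2$. By Lemma~\ref{lem-insert}, for large $m$ the measure $\kappa=\kappa_m$ satisfies
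\[
W(\kappa*\mu*\kappa,\mu)<\delta/2,\qquad c:=\ell(\kappa*\mu*\kappa)>0 .
\]
It is finitely supported, symmetric and invariant under conjugation by $\iota$. By Proposition~\ref{prop-dense} there is a Gaussian word whose law $\kappa'$ satisfies $W(\kappa',\kappa)<\frac14\min(c,\delta)$. Put
\[
\mu'=\kappa'*\mu*\check\kappa' .
\]
Since $\check\kappa=\kappa$, we have $W(\mu',\kappa*\mu*\kappa)<\frac12\min(c,\delta)$. Hence $W(\mu',\mu)<\delta$, and (\ref{eq-lip}) gives $\ell(\mu')>c/2$. If $\mu$ is symmetric, so is $\mu'$.

It remains to realize $\mu'$ by a Gaussian Hamiltonian. Take two copies of the Gaussian word, independent of each other and of $H$. On the three thirds of $[0,1]$ run the inverse of one copy, then $H$, and then the other copy. Use time changes that are constant near the ends of each third. The coefficients of the resulting Hamiltonian $H'$ are independent centered Gaussian processes, and $\mu_{H'}=\mu'$. The two added pieces involve only $v_1,\dots,v_M$.
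\end{proof}

\end{document}
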